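\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{prethm}{Main theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathbb L}
\newcommand{\TT}{\mathbb T}
\newcommand{\dd}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ks}{\mathrm{ks}}
\newcommand{\Br}{\mathrm{Bar}}
\newcommand{\forms}{\mathbf A^{2}}
\newcommand{\clforms}{\mathbf A^{2,\mathrm{cl}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
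\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}

\begin{document}

\title{Shifted Lagrangians in the moduli of objects via duality of bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Brav and Dyckerhoff that Calabi-Yau structures on smooth dg categories, and on functors between them, induce shifted symplectic and Lagrangian structures on moduli of objects. Each point of the moduli space defines a duality-preserving functor on bimodules. This functor sends the diagonal bimodule to the shifted cotangent complex and a Hochschild class to its $2$-form, so non-degeneracy is inherited from the bimodules.
\end{abstract}

\tableofcontents

\section{Introduction}

On a smooth, proper Calabi-Yau variety of dimension $d$, Serre duality makes the endomorphism complex of any perfect complex self-dual. Up to a shift, this complex is a tangent space to the moduli of perfect complexes. Mukai \cite{mukai} found that, for simple sheaves on surfaces, these pointwise dualities form a symplectic structure, and Pantev-To\"en-Vaqui\'e-Vezzosi \cite{ptvv} obtained a symplectic structure of degree $2-d$ in every dimension.

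Brav and Dyckerhoff replaced the variety by a smooth dg category $\A$ over a field of characteristic zero. The volume form becomes a negative cyclic class $\theta$ making the diagonal bimodule self-dual. The moduli space becomes the prestack $\M_\A$ of To\"en-Vaqui\'e \cite{tv}, whose $R$-points are the dg functors $\A\to\Perf(R)$. Our purpose is to give a simpler proof of their result \cite[Theorem 5.5]{bd2}, which appears below as Theorem \ref{mainthm}.

\begin{prethm}
A Calabi-Yau structure $\theta$ of dimension $d$ on a smooth dg category $\A$ determines a symplectic form of degree $2-d$ on $\M_\A$. A relative Calabi-Yau structure lifting $\theta$ on a functor $\A\to\B$ of smooth dg categories determines a Lagrangian structure on $\M_\B\to\M_\A$.
\end{prethm}

The proof in \cite{bd2} computes the $2$-form from the Lie algebra structure on the shifted tangent complex. It uses ind-coherent sheaves, distributions on formal groups, the Poincar\'e-Birkhoff-Witt theorem, Grothendieck-Serre duality and traces in $(\infty,2)$-categories. None of these is needed here. The only computation of a form takes one line in the Hochschild complex of a commutative ring, and both halves of the theorem follow from the same lemma. We make no finite type or properness assumption.

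\begin{rem}
Several ingredients come from earlier work. The construction of the closed form and of the isotropic structure is that of \cite{bd2}; our contribution is the proof of non-degeneracy. Huynh \cite{huynh} has recently extended the symplectic statement to finite type categories over a base ring, following the method of \cite{bd2}.

Closest in spirit is the explicit argument of Yeung \cite{yeung}, who uses presentations as global quotients to prove the symplectic statement for connective dg algebras and modules of Tor-amplitude $[0,0]$. The principle that non-degeneracy passes from bimodules to representation spaces goes back to Crawley-Boevey-Etingof-Ginzburg \cite{cbeg} and Van den Bergh \cite{vdbham}. Pridham \cite{pridham} develops it for non-commutative derived prestacks, and a similar argument is used in \cite[Section 3]{bd1} to pass from left to right Calabi-Yau structures. Our formula for the cotangent complex is dual to the formula for the tangent complex in \cite{tv}; see also \cite[Section 6]{bcs}. Proposition \ref{square} is a form of the observation of Markarian \cite{markarian} and C\u{a}ld\u{a}raru \cite{caldararu} that the Hochschild-Kostant-Rosenberg (HKR) map is the exponential of the Atiyah class.
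\end{rem}

Here is the argument in brief. A point $E:\A\to\Perf(R)$ gives a functor $\Phi_E(P)=E^\vee\otimes_\A P\otimes_\A E$ from bimodules to $R$-modules. Inserting the identity of $E$ twice gives a map
\[
\mu: P\otimes_{\A^e}Q\longrightarrow\Phi_E(P)\otimes_R\Phi_E(Q).
\]
First, $\mu$ preserves non-degenerate tensors, as one sees on free bimodules. Second, $\Phi_E(\A)$ is the shifted cotangent complex of $\M_\A$ at $E$. Third, the $2$-form attached to a Hochschild class $\theta\in\A\otimes_{\A^e}\A$ is $\mu(\theta)$. The third point carries the difficulty of the theorem, but it reduces to an identity that makes sense for all dg categories, smooth or not, and is natural in $\A$. We may therefore take $\A=\Perf(R)$, and then $\A=R$ by Morita invariance. There the identity is read off from the formula for the HKR map.

Section \ref{secdual} constructs $\mu$ and proves that it preserves non-degeneracy (Lemma \ref{duality}). Section \ref{sechoch} compares $\mu$ with the HKR map (Proposition \ref{square}). Section \ref{secmod} computes the cotangent complex (Proposition \ref{cotangent}), and Section \ref{secsymp} deduces the theorem.

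\medskip
\noindent{\bf Conventions}

We work over a field $k$ of characteristic zero, with cohomological gradings. A \emph{ring} is a connective commutative dg $k$-algebra. Dg categories are small, and Hochschild chains and cotangent complexes are taken over $k$. Outside explicit chain formulas, all operations are derived, and isomorphisms and naturality are meant in the $\infty$-categorical sense.

Besides general homotopical algebra, we quote four results, each stated where it is used: Morita invariance of Hochschild chains, the formula for the HKR map, Milnor patching, and the agreement of two definitions of a $2$-form. The last is needed to define non-degeneracy in the first place.

\section{Duality for bimodules}\label{secdual}

This section expresses the Calabi-Yau conditions in terms that apply equally to bimodules and to modules over a ring. We then show that a point of the moduli space carries the first kind of condition to the second.

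\subsection{Copairings and Calabi-Yau structures}

A bimodule over a dg category $\A$ is a dg functor from $\A^e=\A^{\rm op}\otimes\A$ to complexes. For bimodules $P$ and $Q$ we write
\[
\pair PQ=P\otimes_{\A^e}Q
\]
for the coend of $P(a,b)\otimes Q(b,a)$, and $\tau:\pair PQ\simeq\pair QP$ for the flip. Let $F_{a,b}$ be the free bimodule on a generator $g_{a,b}\in F_{a,b}(a,b)$. A bimodule is {\bf perfect} if it lies in the thick subcategory generated by the $F_{a,b}$, and $\A$ is {\bf smooth} if the diagonal bimodule $\A$ is perfect. A perfect bimodule $P$ has a dual $P^!$, characterised by a natural isomorphism
\[
\pair PQ\simeq\Hom(P^!,Q),\qquad t\mapsto t^\sharp.
\]
For example, $F_{a,b}^!=F_{b,a}$, with $(g_{a,b}\otimes g_{b,a})^\sharp=\id$.

We use the same notation for modules over a ring $R$. There $\pair PQ=P\otimes_RQ$ and $P^!=P^\vee$, and the flip is denoted by $\sigma$. The next definition applies in both settings.

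\begin{defi}\label{copairing}
Let $c:P\to Q$ be a map of perfect objects.
\begin{enumerate}
\item A {\bf copairing} on $P$ is a map $t:k[d]\to\pair PP$. It is {\bf non-degenerate} if $t^\sharp:P^![d]\to P$ is an isomorphism.
\item A {\bf relative copairing} on $c$ is a map $k[d]\to\fib(\pair PP\to\pair QQ)$. Equivalently, it is a copairing $t$ on $P$ together with a nullhomotopy of the composite
\begin{equation}\label{nullseq}
Q^![d]\xrightarrow{\ t^\sharp c^!\ }P\xrightarrow{\ c\ }Q.
\end{equation}
It is {\bf non-degenerate} if $t$ is non-degenerate and this nullhomotopy makes \eqref{nullseq} a fibre sequence.
\end{enumerate}
\end{defi}

The Hochschild chains of $\A$ are $HH(\A)=\pair\A\A$. They receive a natural map from the negative cyclic chains $HC^-(\A)$. For a dg functor $f:\A\to\B$, let $f_!$ be induction of bimodules, left adjoint to restriction $f^*$. It preserves free bimodules and hence perfect ones. The map $\A\to f^*\B$ is adjoint to a map $c:f_!\A\to\B$, and $HH(f)$ factors as
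\begin{equation}\label{factor}
\pair\A\A\longrightarrow\pair{f_!\A}{f_!\A}\xrightarrow{\ \pair cc\ }\pair\B\B.
\end{equation}

\begin{defi}[\cite{bd1,bd2}]\label{cy}
Let $\A$ and $\B$ be smooth. A {\bf Calabi-Yau structure} of dimension $d$ on $\A$ is a map $\theta:k[d]\to HC^-(\A)$ whose underlying copairing on the diagonal is non-degenerate. A {\bf relative Calabi-Yau structure} of dimension $d$ on $f$ is a map
\[
\eta:k[d]\to\fib\bigl(HC^-(\A)\to HC^-(\B)\bigr)
\]
for which the relative copairing on $c$ obtained from \eqref{factor} is non-degenerate.\footnote{This is the indexing of \cite[Section 5.3]{bd2}. In \cite{bd1} such a structure has dimension $d+1$.}
\end{defi}

In \cite{bd2} these notions are phrased for the compactly generated categories of modules over $\A$ and $\B$. There bimodules appear as continuous endofunctors, $\A^!$ as the inverse dualising functor, and $c$ as the counit of a continuous adjunction.

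\subsection{The functor attached to a family of modules}

A {\bf triple} $(\A,R,E)$ consists of a dg category, a ring and a dg functor $E:\A\to\Perf(R)$. We do not require $\A$ to be smooth. A morphism to $(\A',R',E')$ consists of $f:\A\to\A'$, a map $R\to R'$ and an isomorphism $E\otimes_RR'\simeq E'f$.

A triple determines the bimodule $\mathcal E(a,b)=\Hom_R(Ea,Eb)\simeq Eb\otimes_R(Ea)^\vee$ and the action map $\A\to\mathcal E$. Define an exact functor from bimodules to $R$-modules by
\[
\Phi_E(P)=\pair P{\mathcal E}=E^\vee\otimes_\A P\otimes_\A E,
\]
where the two outer factors are also tensored over $R$. It commutes with base change in $R$. Associativity of tensor products gives
\begin{equation}\label{phi}
\Phi_E(F_{a,b})\simeq(Eb)^\vee\otimes_REa,\qquad \Phi_{Ef}(P)\simeq\Phi_E(f_!P),
\end{equation}
the latter for any dg functor $f$ into the source of $E$. By the first formula, $\Phi_E$ preserves perfect objects.

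Now write $\pair PQ$ as the tensor product over $\A$ of the four bimodules $P,\A,Q,\A$ arranged in a circle. Apply the action map $\A\to E\otimes_RE^\vee$ to both copies of $\A$, and identify the two actions of $R$. The circle falls into two pieces, and we obtain
\[
\mu:\pair PQ\longrightarrow\Phi_E(P)\otimes_R\Phi_E(Q).
\]
In symbols, if $\id_{Ea}=\sum_i v_i\otimes v^i$ and $\id_{Eb}=\sum_j w_j\otimes w^j$, then for $p\in P(a,b)$ and $q\in Q(b,a)$ we have, with Koszul signs,
\begin{equation}\label{mu}
\mu(p\otimes q)=\sum_{i,j}\pm\,(w^j\otimes p\otimes v_i)\otimes(v^i\otimes q\otimes w_j).
\end{equation}
The construction treats $P$ and $Q$ symmetrically, so $\mu\tau=\sigma\mu$. It is natural for morphisms of triples accompanied by maps $P\to f^*P'$ and $Q\to f^*Q'$.

\begin{rem}\label{strict}
Naturality on triples can be checked with chain-level models. Take $R$ cofibrant, model $\Perf(R)$ functorially by cofibrant perfect modules, and resolve bimodules by the bar construction. Then $\mu$ is a strictly natural zigzag of chain maps, whose backward arrow comes from the quasi-isomorphism $E\otimes_RE^\vee\to\mathcal E$. Such zigzags descend to the $\infty$-category of triples, which is the localisation of the ordinary category of strict triples. For fixed $R$ this is the usual description of a slice over a fibrant object of a model category, and localisation can be performed in families over $R$ by \cite[Section 2]{hinich}.
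\end{rem}

\begin{lem}\label{duality}
The map $\mu$ takes non-degenerate copairings on $P$ to non-degenerate copairings on $\Phi_E(P)$. It takes non-degenerate relative copairings on $c$ to non-degenerate relative copairings on $\Phi_E(c)$.
\end{lem}

\begin{proof}
For $P$ perfect, $\mu$ is a map $\Hom(P^!,Q)\to\Hom_R(\Phi_E(P)^\vee,\Phi_E(Q))$ natural in $P$ and $Q$. By the Yoneda lemma it has the form $u\mapsto\Phi_E(u)\circ\nu_P$ for a natural transformation
\[
\nu_P:\Phi_E(P)^\vee\to\Phi_E(P^!).
\]
For $P=F_{a,b}$, the map $\nu_P$ corresponds to the element
\[
\mu(g_{a,b}\otimes g_{b,a})\in\bigl((Eb)^\vee\otimes_REa\bigr)\otimes_R\bigl((Ea)^\vee\otimes_REb\bigr).
\]
This element is the tensor product of the coevaluations of $Ea$ and $Eb$, so $\nu_P$ is an isomorphism. The source and target of $\nu$ are exact in $P$, so $\nu_P$ is an isomorphism for every perfect $P$.

Thus $\nu$ identifies $\mu$, naturally in both variables, with the action of $\Phi_E$ on morphisms. In particular, $\mu(t)^\sharp$ is identified with $\Phi_E(t^\sharp)$. Likewise, the sequence \eqref{nullseq} of the image of a relative copairing, with its nullhomotopy, is obtained by applying $\Phi_E$ to the original sequence. An exact functor preserves isomorphisms and fibre sequences.
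\end{proof}

\section{Hochschild chains}\label{sechoch}

We now take both bimodules to be the diagonal. For a triple $(\A,R,E)$, put
\[
K_E=\Phi_E(\A),\qquad \mu_E:HH(\A)\to K_E\otimes_RK_E.
\]
We show that $\mu_E$ is symmetric and that it computes the weight two part of the HKR map.

\subsection{The bar resolution}

Let $\varepsilon:\Br\to\A$ be the bar resolution of the diagonal. It has the coproduct $\Delta:\Br\to\Br\otimes_\A\Br$ given by
\[
\Delta\bigl(a_0[a_1|\cdots|a_n]a_{n+1}\bigr)=\sum_{i=0}^n a_0[a_1|\cdots|a_i]1\otimes1[a_{i+1}|\cdots|a_n]a_{n+1},
\]
which satisfies $(\varepsilon\otimes1)\Delta=(1\otimes\varepsilon)\Delta=\id$. Write $(-)_\natural$ for the underived quotient of a bimodule by commutators. Then $C(\A)=\Br_\natural$ is the standard Hochschild complex. If $b$ is its total differential and $B$ is Connes' operator, then $HC^-(\A)=(C(\A)[[u]],b+uB)$, with $u$ of degree $2$.

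The following fact is well known; compare the appendices of \cite{vdbcy}.

\begin{lem}\label{flip}
The flip $\tau$ of $HH(\A)=\pair\A\A$ is homotopic to the identity, naturally in $\A$. Hence $\sigma\mu_E\simeq\mu_E$, naturally in the triple.
\end{lem}

\begin{proof}
Compute $\pair\A\A$ as $(\Br\otimes_\A\Br)_\natural$. The maps $e_1=(\varepsilon\otimes1)_\natural$ and $e_2=(1\otimes\varepsilon)_\natural$ are natural quasi-isomorphisms to $C(\A)$, with common section $\Delta_\natural$. Since $e_1\tau=e_2$, we have $e_1\tau\Delta_\natural=\id$. The second assertion follows from $\sigma\mu=\mu\tau$.
\end{proof}

\subsection{Comparison with the HKR map}

For a cofibrant ring $R$ we have $\LL_R=\Omega^1_R$. The HKR maps are
\[
\pi_p:C(R)\to\Sym^p_R(\LL_R[1]),\qquad r_0[r_1|\cdots|r_p]\mapsto\frac1{p!}\,r_0\,\dd r_1\cdots\dd r_p,
\]
extended by zero on chains of length other than $p$. They are natural $R$-linear chain maps, and $\pi_{p+1}B=\dd\,\pi_p$, where $\dd$ is the de Rham differential \cite[Sections 1.3, 2.3, 5.4]{loday}.

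Regard $R$ as a dg category with one object, sent to the free module of rank one in $\Perf(R)$. Every triple then fits into a natural diagram
\begin{equation}\label{zigzag}
(\A,R,E)\longrightarrow(\Perf(R),R,\id)\longleftarrow(R,R,R).
\end{equation}
For the last two triples $\mathcal E$ is the diagonal bimodule, so their modules $K$ are $HH(\Perf(R))$ and $HH(R)$. Morita invariance says that $C(R)\to C(\Perf(R))$ is a quasi-isomorphism of mixed complexes \cite[Theorem 5.2]{keller}. The second arrow of \eqref{zigzag} therefore induces isomorphisms on $HH$, on $HC^-$ and on $K$. Inverting them gives natural maps
\[
E_*:HH(\A)\to HH(R),\qquad E_*:HC^-(\A)\to HC^-(R),\qquad K_E\to HH(R).
\]
The last is $R$-linear, and we denote its composite with $\pi_1$ by
\[
\delta_E:K_E\to\LL_R[1].
\]
Let $\pr:V\otimes_RV\to\Sym^2_RV$ denote the projection.

\begin{prop}\label{square}
The following square commutes, naturally in the triple $(\A,R,E)$:
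\[
\xymatrix@C=4pc{
HH(\A)\ar[r]^-{\frac12\pr\circ\mu_E}\ar[d]_{E_*}&\Sym^2_R(K_E)\ar[d]^{\Sym^2(\delta_E)}\\
HH(R)\ar[r]^-{\pi_2}&\Sym^2_R(\LL_R[1]).}
\]
\end{prop}

\begin{proof}
By naturality of $\mu$ along \eqref{zigzag}, it suffices to treat the triple $(R,R,R)$, naturally in $R$. Here $\Phi_E(\Br)=C(R)$, $E_*=\id$ and $\delta_E=\pi_1$. We identify $C(R)$ with $(\Br\otimes_R\Br)_\natural$ by the quasi-isomorphism $\Delta_\natural$. As $E$ is free of rank one, \eqref{mu} gives
\[
\mu_E\bigl(r_0[r_1|\cdots|r_n]\bigr)=\sum_{i=0}^n r_0[r_1|\cdots|r_i]\otimes1[r_{i+1}|\cdots|r_n].
\]
The map $\pi_1\otimes\pi_1$ kills every term except that with $n=2$ and $i=1$, which it sends to $r_0\,\dd r_1\otimes\dd r_2$. Hence $\frac12\pr\circ(\pi_1\otimes\pi_1)\circ\mu_E=\pi_2$ as chain maps.
\end{proof}

\section{The moduli space of objects}\label{secmod}

The {\bf moduli space of objects} of $\A$ is the prestack
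\[
\M_\A(R)=\Map(\A,\Perf(R)).
\]
The aim of this section is to identify $K_E$ with its shifted cotangent complex, and $\delta_E$ with pullback of $1$-forms along the point $E$.

For a prestack $X$, a point $x\in X(R)$ and a connective $R$-module $M$, let $\Der_x(M)$ be the fibre of $X(R\oplus M)\to X(R)$ over $x$. A cotangent complex for $X$ is a quasi-coherent complex $\LL_X$, with bounded above fibres, together with isomorphisms $\Der_x(M)\simeq\Map_R(x^*\LL_X,M)$ natural in $(R,x,M)$. A map $\varphi:Y\to X$ induces maps on the spaces $\Der$, and hence a {\bf codifferential} $\varphi^*\LL_X\to\LL_Y$.

We shall use Milnor patching: if $R_0\to R_{01}\leftarrow R_1$ are maps of rings that are surjective on $H^0$, then
\[
\Perf(R_0\times_{R_{01}}R_1)\simeq\Perf(R_0)\times_{\Perf(R_{01})}\Perf(R_1).
\]
See \cite[Theorem 16.2.0.2 and Proposition 16.2.3.1]{sag}.

\begin{prop}\label{cotangent}
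If $\A$ is smooth, then $\M_\A$ has a perfect cotangent complex, and $E^*\LL_{\M_\A}[1]\simeq K_E$ naturally in the triple. Under this isomorphism:
\begin{enumerate}
\item the shifted codifferential of $E:\Spec R\to\M_\A$ is $\delta_E$;
\item for a functor $f:\A\to\B$ of smooth dg categories, the shifted codifferential of $\M_\B\to\M_\A$ at $E\in\M_\B(R)$ is the natural map $K_{Ef}\to K_E$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $S=R\oplus M$ and let $D:S\to M$ be the projection, which is a derivation. A point of $\Der_E(M)$ is a lift $\widetilde E:\A\to\Perf(S)$ of $E$. We send it to the composite
\[
K_E\simeq K_{\widetilde E}\otimes_SR\xrightarrow{\ \delta_{\widetilde E}\ }\LL_S[1]\otimes_SR\xrightarrow{\ D\ }M[1].
\]
This defines, for every triple, a map
\[
\lambda:\Der_E(M)\to\Map_R(K_E,M[1])
\]
natural in the triple and in $M$.

It suffices to show that $\lambda$ is an isomorphism. Indeed, $K_E$ commutes with base change, and it is perfect when $\A$ is smooth. Statement (2) is naturality of $\lambda$ in $\A$. For (1), a derivation $\partial:\LL_R\to M$ gives a ring map $(1,\partial):R\to S$. By naturality of $\delta$, the map $\lambda$ sends the base change of $E$ along $(1,\partial)$ to $\partial[1]\circ\delta_E$.

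We compare $\lambda$ with the Kodaira-Spencer map. Tensor-Hom adjunction gives
\[
\Map_R(K_E,M[1])\simeq\Map_{\A\otimes R}(E,E\otimes_RM[1]),
\]
and the right side is the space of extensions of $E$ by $E\otimes_RM$. Tensoring a lift $\widetilde E$ over $S$ with $M\to S\to R$ gives such an extension,
\[
E\otimes_RM\to\widetilde E\to E.
\]
We thus obtain a second natural map $\ks:\Der_E(M)\to\Map_R(K_E,M[1])$.

\emph{The map $\ks$ is an isomorphism.} This is a standard looping argument; compare \cite[Section 9.2]{khan}. The trivial lift $E\otimes_RS=E\oplus(E\otimes_RM)$ maps to the split extension. A loop at the trivial lift is an $\A\otimes S$-linear endomorphism reducing to $\id_E$, since any such endomorphism is invertible. A loop at the split extension is an automorphism of that extension. In both cases, taking the component $E\to E\otimes_RM$ identifies the loop space with $\Map_{\A\otimes R}(E,E\otimes_RM)$. In the first case this is the adjunction between extension and restriction of scalars. So $\Omega\ks$ is an isomorphism for every $M$.

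Milnor patching for $S=R\times_{R\oplus M[1]}R$ shows that $\Der_E(M)\simeq\Omega\Der_E(M[1])$. The target of $\ks$ has the same property. By naturality in $M$, the map $\ks$ for $M$ is therefore $\Omega\ks$ for $M[1]$, which is an isomorphism.

\emph{The maps $\lambda$ and $\ks$ agree up to sign.} Fix $R$ and $M$, and let $(\A,E)$ vary among all dg categories over $\Perf(R)$. The functor $(\A,E)\mapsto\Der_E(M)$ is represented by $\Perf(S)$. By the Yoneda lemma it suffices to compare the two maps on the identity lift for $\A=\Perf(S)$. By Morita invariance we may then restrict to $\A=S$, with $\widetilde E=S$ and $E=R$.

Here $K_E=C(S)\otimes_SR$, so both classes lie in the Hochschild cohomology group $HH^1(S,M)$. By the formula for $\pi_1$, the class $\lambda(\widetilde E)$ is represented by the cocycle $D$. The class $\ks(\widetilde E)$ is that of the extension $M\to S\to R$ of $S\otimes R$-modules. The inclusion $\iota:R\to S$ splits this extension as a sequence of dg $R$-modules. Up to the sign convention for boundary maps, its class is therefore represented by
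\[
s\mapsto s\iota-\iota s\in\Hom_R(R,M)=M.
\]
For $s=(r,m)$ we have $(s\iota-\iota s)(1)=(r,m)-(r,0)=D(s)$, as required.
\end{proof}

\section{Shifted symplectic and Lagrangian structures}\label{secsymp}

After recalling the definitions of \cite{ptvv}, we construct the closed $2$-form, identify its copairing with $\mu_E(\theta)$, and prove the main theorem.

\subsection{Closed differential forms}

For a prestack $X$, define
\[
\forms(X)=\lim_{\Spec R\to X}\Sym^2_R(\LL_R[1]),\qquad
\clforms(X)=\lim_{\Spec R\to X}\ \prod_{i\geq0}u^i\Sym^{2+i}_R(\LL_R[1]),
\]
where the differential on the product is the internal one plus $u\dd$. Setting $u=0$ gives a map $\clforms(X)\to\forms(X)$. Since $\Sym^2(\LL[1])\simeq(\wedge^2\LL)[2]$, a {\bf closed $2$-form of degree $2-d$} is a map $\omega:k[d]\to\clforms(X)$. An {\bf isotropic structure} on $\varphi:Y\to X$ is a lift of $\omega$ to $\fib(\clforms(X)\to\clforms(Y))$.

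Suppose that $X$ and $Y$ have perfect cotangent complexes. The codifferentials of the points of $X$ then give an isomorphism
\begin{equation}\label{twodefs}
\Gamma\bigl(X,\Sym^2(\LL_X[1])\bigr)\xrightarrow{\ \simeq\ }\forms(X).
\end{equation}
This is \cite[Proposition 1.14]{ptvv} for Artin stacks, and is proved by Calaque-Safronov \cite[Section 2]{cs} for all prestacks with a cotangent complex. Let $N:\Sym^2V\to V\otimes V$ be the symmetrisation, so that $N\circ\pr=1+\sigma$. For $x\in X(R)$, inverting \eqref{twodefs}, restricting to $x$ and applying $N$ gives a natural map
\[
\rho_x:\forms(X)\to x^*\LL_X[1]\otimes_Rx^*\LL_X[1].
\]

A closed form $\omega$ thus gives a copairing on each $x^*\LL_X[1]$. It is {\bf symplectic} if these are all non-degenerate, that is, if $\TT_X\to\LL_X[2-d]$ is an isomorphism, where $\TT=\LL^\vee$. Likewise, an isotropic structure gives a relative copairing on the shifted codifferential of $\varphi$ at each point of $Y$. For $\omega$ symplectic, it is {\bf Lagrangian} if these are all non-degenerate. This is the usual condition that
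\[
\TT_Y\to\varphi^*\TT_X\simeq\varphi^*\LL_X[2-d]\to\LL_Y[2-d]
\]
be a fibre sequence.

\subsection{Symplectic and Lagrangian structures on the moduli of objects}

For each point $E\in\M_\A(R)$, consider the composite
\[
HC^-(\A)\xrightarrow{\ E_*\ }HC^-(R)\longrightarrow\prod_{i\geq0}u^i\Sym_R^{2+i}(\LL_R[1]).
\]
The second arrow is $\sum u^iz_i\mapsto\sum u^i\pi_{2+i}(z_i)$, which is a chain map because $\pi_{p+1}B=\dd\,\pi_p$. Passing to the limit over all points, we obtain a commutative square, natural in $\A$,
\[
\xymatrix{HC^-(\A)\ar[r]^-{\tilde\kappa}\ar[d]&\clforms(\M_\A)\ar[d]\\
HH(\A)\ar[r]^-{\kappa}&\forms(\M_\A),}
\]
in which $\kappa$ has components $\pi_2E_*$.

\begin{rem}
This is the construction of \cite[Section 5.2]{bd2}, written with the cyclic bar complex used in \cite{bd1} and the de Rham complex used in \cite{ptvv}. In \cite{bd2} it is written with categorical traces and functions on loop spaces. The two descriptions of forms correspond under the HKR theorem \cite{bzn,tvhkr}, up to normalisation by a non-zero scalar. In both, the weight $p$ summand of $HH(R)$ is the one on which the degree two self-map of the circle acts by $2^p$. The proof of non-degeneracy below involves only $\kappa$, so it does not depend on the model chosen for the circle action.
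\end{rem}

\begin{prop}\label{formula}
For $\A$ smooth and $E\in\M_\A(R)$, there is a homotopy
\[
\rho_E\circ\kappa\simeq\mu_E:HH(\A)\to K_E\otimes_RK_E,
\]
natural in the triple.
\end{prop}

\begin{proof}
By Proposition \ref{cotangent}, the isomorphism \eqref{twodefs} for $\M_\A$ is the limit, over all points $(R,E)$, of the maps $\Sym^2(\delta_E)$. The limit of the squares of Proposition \ref{square} therefore shows that $\kappa$ corresponds under \eqref{twodefs} to the map with components $\frac12\pr\circ\mu_E$. Hence
\[
\rho_E\circ\kappa\simeq\tfrac12N\circ\pr\circ\mu_E=\tfrac12(\mu_E+\sigma\mu_E)\simeq\mu_E,
\]
the last step by Lemma \ref{flip}. Each homotopy used is natural in the triple.
\end{proof}

\begin{thm}\label{mainthm}
Let $\A$ be a smooth dg category with a Calabi-Yau structure $\theta$ of dimension $d$.
\begin{enumerate}
\item The closed $2$-form $\tilde\kappa(\theta)$ of degree $2-d$ on $\M_\A$ is symplectic.
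\item Let $f:\A\to\B$ be a functor to a smooth dg category, and let $\eta$ be a relative Calabi-Yau structure on $f$ lifting $\theta$. Then $\tilde\kappa(\eta)$ is a Lagrangian structure on $\M_\B\to\M_\A$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Proposition \ref{formula}, the copairing of $\tilde\kappa(\theta)$ at a point $E$ is the image under $\mu$ of the copairing underlying $\theta$. It is non-degenerate by Lemma \ref{duality}.

(2) Since $\tilde\kappa$ is natural, it takes $\eta$ to a lift of $\tilde\kappa(\theta)$ to $\fib(\clforms(\M_\A)\to\clforms(\M_\B))$, that is, to an isotropic structure. Fix $E\in\M_\B(R)$. Naturality of $\mu$, together with \eqref{factor} and \eqref{phi}, gives a commutative diagram
\[
\xymatrix@C=3.5pc{
\pair\A\A\ar[r]\ar[d]_{\mu_{Ef}}&\pair{f_!\A}{f_!\A}\ar[r]^-{\pair cc}\ar[d]^{\mu}&\pair\B\B\ar[d]^{\mu_E}\\
K_{Ef}^{\otimes2}\ar[r]^-{\simeq}&\Phi_E(f_!\A)^{\otimes2}\ar[r]^-{\Phi_E(c)^{\otimes2}}&K_E^{\otimes2}.}
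\]
By Proposition \ref{cotangent}, the bottom row is the tensor square of the shifted codifferential at $E$. Apply Proposition \ref{formula} to the morphism of triples $(\A,R,Ef)\to(\B,R,E)$. It shows that the relative copairing of $\tilde\kappa(\eta)$ at $E$ is the image of the Hochschild class of $\eta$ under the map between the horizontal fibres of the outer rectangle. By the diagram, this is the image under $\mu$ of the relative copairing on $c$ in Definition \ref{cy}. It is non-degenerate by Lemma \ref{duality}.
\end{proof}

\begin{ex}
Proposition \ref{formula} also makes the form explicit. The shifted tangent complex at $E$ is $K_E^\vee\simeq\Hom_{\A^e}(\A,\mathcal E)\simeq\End_{\A\otimes R}(E)$. By \eqref{mu}, the value of the form on two elements $\xi,\zeta$ is the image of $\theta$ under
\[
\pair\A\A\xrightarrow{\ \pair\xi\zeta\ }\pair{\mathcal E}{\mathcal E}\longrightarrow R,
\]
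where the last map is the trace of the composite. For $\A=k$ and $\theta=1$ this is $\operatorname{tr}(\xi\zeta)$, the pairing underlying the symplectic form of degree $2$ on the moduli of perfect complexes in \cite{ptvv}.
\end{ex}

\end{document}
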